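\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[british]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\par\nopagebreak\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}

\title{Rainbow perfect matchings in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a random $k$-uniform hypergraph has a rainbow perfect matching under every edge colouring that uses each colour at most $b$ times.
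With high probability, at every step of the random hypergraph process and for every $b$ up to a small constant times the average degree, this happens if and only if $\sum_v\max\{b-\deg(v),0\}<b$.
This gives hypergraph matching versions of theorems of Cooper and Frieze and of Krivelevich, Lee and Sudakov, and the case $b=1$ is Kahn's hitting time theorem for Shamir's problem.
We prove a similar result for arbitrary systems of conflicts.
The main tool is an absorber of linear size, which we construct by a weight increment argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We call a set of edges in an edge-coloured hypergraph \emph{rainbow} when no colour is repeated on it, and we call a colouring \emph{$b$-bounded} when all of its colour classes have size at most~$b$.
A basic problem in anti-Ramsey theory is to decide how large $b$ may be if every $b$-bounded colouring of a given host is to contain a rainbow spanning structure.
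For dense hosts, the answer is usually proportional to the degree.
Erd\H{o}s and Spencer~\cite{ES} proved this for perfect matchings of $K_{n,n}$, and Albert, Frieze and Reed~\cite{AFR} for Hamilton cycles of $K_n$.
Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY} treated perfect matchings and factors in hypergraphs of large minimum degree, under an additional local condition on the colouring.

The problem is also well understood for the random graph $G(n,p)$, where the colouring is chosen after the graph has been revealed.
For fixed $b$, Cooper and Frieze~\cite{CF} found the threshold at which every $b$-bounded colouring has a rainbow Hamilton cycle.
Krivelevich, Lee and Sudakov~\cite{KLS} showed that $b$ can be a constant multiple of $np$ once $np/\log n\to\infty$.
Recently, Aigner-Horev, Hefetz and Person~\cite{AHP} extended this to Dirac subgraphs of random and pseudorandom graphs, which answered a question from~\cite{CKPY}.

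For random hypergraphs, already the uncoloured question, known as Shamir's problem, was open for a long time.
Johansson, Kahn and Vu~\cite{JKV} located the threshold for a perfect matching up to a constant factor (see~\cite{FKNP} for another proof).
Kahn~\cite{Kahn1,Kahn2} then proved that a perfect matching appears as soon as the last isolated vertex disappears.
These results say nothing about colourings that depend on the hypergraph, and as far as we know the following question has remained open for every uniformity $k\ge3$, even when $b=2$.
\begin{quote}
\emph{When does every $b$-bounded edge colouring of a random $k$-uniform hypergraph contain a rainbow perfect matching?}
\end{quote}
We answer it exactly for all $b$ up to a small constant times the average degree.
Only the value of this constant is left undetermined.

\subsection{Rainbow perfect matchings}

Throughout, $k\ge2$ is fixed and $n\to\infty$ through multiples of~$k$.
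The \emph{random $k$-graph process} $(H_m)$ is obtained by ordering the $k$-subsets of $[n]$ uniformly at random and letting $H_m$ consist of the first $m$ of them.
We write `whp' for `with probability tending to~$1$'.

Suppose that a set $X$ of vertices meets at most $b(|X|-1)$ edges, and that no edge contains two vertices of~$X$.
Colouring these edges with $|X|-1$ colours rules out a rainbow perfect matching.
Our main result says that this is the only obstruction.

\begin{theorem}\label{thm:rainbow}
For every $k\ge2$ there is $\mu>0$ such that whp the following holds for all $m$ and all integers $1\le b\le\mu m/n$.
Every $b$-bounded edge colouring of $H_m$ contains a rainbow perfect matching if and only if
\begin{equation}\label{eq:deficit}
\sum_{v\in[n]}\max\{b-\deg_{H_m}(v),0\}<b.
\end{equation}
\end{theorem}

For $b=1$, condition~\eqref{eq:deficit} says that no vertex is isolated.
So Theorem~\ref{thm:rainbow} contains Kahn's theorem, on which our proof does not rely.
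The range of $b$ has the right order of magnitude: if $b\ge m/(n/k-1)$, then there is a $b$-bounded colouring with fewer than $n/k$ colours.

Let $H^k(n,p)$ be the binomial random $k$-graph, and let $d:=p\binom{n-1}{k-1}$ be its expected degree.
For fixed $b$, we obtain the analogue of the Cooper--Frieze theorem.

\begin{cor}\label{cor:limit}
Fix $k\ge2$, $b\in\mathbb N$ and $x\in\mathbb R$, and let $d=\log n+(b-1)\log\log n+x$.
The probability that every $b$-bounded edge colouring of $H^k(n,p)$ contains a rainbow perfect matching tends to
\[
\sum_{i=0}^{b-1}\frac{\eul^{-\lambda}\lambda^i}{i!},\qquad\text{where }\lambda:=\frac{\eul^{-x}}{(b-1)!}.
\]
\end{cor}

\subsection{Conflict-free perfect matchings}

Our method does not need the constraints to come from a colouring.
A \emph{system of conflicts} for a hypergraph $H$ is a graph whose vertices are the edges of~$H$.
Two edges \emph{conflict} if they are adjacent in this graph, and a set of edges is \emph{conflict-free} if it is independent.
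The system is \emph{$b$-bounded} if it has maximum degree at most~$b$.
Joining edges of equal colour turns a $b$-bounded colouring into a $b$-bounded system.

\begin{theorem}\label{thm:conflict}
For every $k\ge2$ there is $\mu>0$ such that whp the following holds for all $m$ and all integers $1\le b\le\mu m/n$.
If $\delta(H_m)\ge2b$, then $H_m$ has a conflict-free perfect matching for every $b$-bounded system of conflicts.
\end{theorem}

For fixed $b$, this gives the correct threshold (see Corollary~\ref{cor:sharp}).
It also yields the analogue of the theorem of Krivelevich, Lee and Sudakov, all the way down to the threshold for perfect matchings.

\begin{cor}\label{cor:linear}
For all $k\ge2$ and $\eps>0$ there is $\mu>0$ such that if $d\ge(1+\eps)\log n$, then whp $H^k(n,p)$ has a conflict-free perfect matching for every $\mu d$-bounded system of conflicts.
In particular, whp each of its $\mu d$-bounded edge colourings contains a rainbow perfect matching.
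\end{cor}

\subsection{Related results}

Bal and Frieze~\cite{BF} found rainbow perfect matchings in random $k$-partite $k$-graphs whose colouring is itself random.
Adversaries who see the random hypergraph appear in the work of Ferber and Kwan~\cite{FK}, where edges are deleted, and of Keevash and Michaeli~\cite{KM}, where one looks for a perfect matching with many edges of one colour.
The results of~\cite{FK} need $p$ to be larger than $n^{-k/2}$.
This is a natural barrier for local arguments: if $p=o(n^{-k/2})$, then whp no two distinct matchings of bounded size have the same vertex set.
For $k\ge3$, the threshold for perfect matchings is far below this barrier, so neither switchings nor absorbers of bounded size are available to us.

\section{Proof overview}\label{sec:sketch}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
The aim is a conflict-free set $W$ of $O(n)$ edges and vertex sets $A$ and $Z$, with $Z$ of linear size, such that $A\cup Z'$ is the vertex set of a matching in $W$ for every $Z'\In Z$ of size divisible by~$k$.

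To see how such a structure arises, consider the family $\cF$ of vertex sets of matchings in~$W$.
Suppose that for many $k$-sets $e$, a random $U\in\cF$ is reasonably likely to be disjoint from $e$ and to satisfy $U\cup e\notin\cF$.
Then the random hypergraph contains many such $e$, since $W$ is small enough for a union bound of the kind used in the container method~\cite{BMS,ST}.
Some of them conflict with no edge of $W$, and adding one to $W$ enlarges $\cF$ by a constant factor.
In the opposite case, most $k$-sets behave like edges of $W$, although they are not edges at all.
We can then make a bounded block of vertices optional, and $\cF$ shrinks by a factor of at most~$2$.
As $|\cF|\le2^n$, the first case occurs only $O(n)$ times.
The second step is in the spirit of Szemer\'edi's cube lemma~\cite{Sz}.
We run this process twice and link the resulting blocks along an expander, which plays a similar role to Montgomery's templates~\cite{Mo}.
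This is done in Section~\ref{sec:absorber}.

Given the absorber, a greedy matching covers almost all other vertices.
To cover the rest, we reserve in advance a constant number of edges at each vertex, with no conflicts among them.
Sparse subgraphs of this kind are also used in~\cite{AHP}.
We choose these edges at random, condition on the absence of conflicts using the local lemma, and verify their other properties under the conditional measure.
One of these properties is obtained by comparing an exponential tail bound with the exponential cost of the conditioning, a comparison that Glock and Joos~\cite{GJ} used for rainbow embeddings.

Vertices of very small degree are covered separately, before everything else.
This is the only place where the degree conditions of Theorems~\ref{thm:rainbow} and~\ref{thm:conflict} enter.
The details are in Section~\ref{sec:main}, and the corollaries are derived in Section~\ref{sec:apps}.

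\section{Notation and tools}

We often identify a hypergraph with its edge set.
For a family $\cB$ of sets, $V(\cB)$ is the union of its members.
Given a set $W$ of $k$-sets, a vertex set is \emph{$W$-matchable} if it equals $V(M)$ for some matching $M\In W$.
This includes the empty set.
We let $e_2(S)$ be the number of edges with at least two vertices in~$S$.
Logarithms are natural unless a base is given.
In a hierarchy $a\ll a'$, the constant $a$ is chosen sufficiently small in terms of~$a'$, and $n$ is always large in terms of all constants.

We fix the set
\[
O:=\{1,\dots,\lfloor n/(1000k)\rfloor\},
\]
which will contain the absorber.
An edge $e\ni v$ is \emph{outer at $v$} if $e\sm\{v\}$ is disjoint from~$O$.

If $X$ is a sum of independent indicator variables with mean $\lambda$, then Chernoff's bounds give
\begin{equation}\label{eq:chernoff}
\pr[X\ge a]\le(\eul\lambda/a)^a,\qquad
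\pr[X\le a']\le\eul^{-\lambda}(\eul\lambda/a')^{a'},\qquad
\pr[X\le\lambda/2]\le\eul^{-\lambda/8}
\end{equation}
for all $a>0$ and $0<a'\le\lambda$.

The next lemma is the local lemma~\cite{EL}, together with the bound on the conditional measure from~\cite{HSS}.
Each bad event is given weight equal to twice its probability.

\begin{lemma}\label{lem:LLL}
Consider finitely many independent random variables and finitely many bad events, each determined by two of the variables.
Suppose that for every variable, the probabilities of the bad events involving it sum to at most $\sigma\le1/8$.
Then the event $\cG$ that no bad event occurs has positive probability.
Moreover, $\pr[\mathcal E\mid\cG]\le(1-2\sigma)^{-r}\,\pr[\mathcal E]$ for every event $\mathcal E$ determined by $r$ of the variables.
\end{lemma}

We also need two theorems of Haxell.

\begin{theorem}[\cite{Hax1}]\label{thm:SDR}
Let $\cY_1,\dots,\cY_s$ be families of $r$-sets.
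Suppose that for each non-empty $I\In[s]$, no set of size at most $(2r-1)(|I|-1)$ meets all members of $\bigcup_{i\in I}\cY_i$.
Then there are pairwise disjoint sets $y_i\in\cY_i$, $i\in[s]$.
\end{theorem}

\begin{theorem}[\cite{Hax2}]\label{thm:IT}
If a graph has maximum degree at most $b\ge1$ and its vertex set is partitioned into parts of size at least $2b$, then it has an independent set with one vertex in each part.
\end{theorem}

\section{Building an absorber}\label{sec:absorber}

In this section, $H=H^k(n,p)$ has expected degree $d\ge0.9\log n$.
We prove the following lemma.

\begin{lemma}[Absorbing lemma]\label{lem:absorber}
For every $k\ge2$ there are $c,\zeta,L>0$ such that $H$ has the following property with probability at least $1-2\eul^{-n}$.
Suppose we are given a $\zeta d$-bounded system of conflicts and a set $F\In H$ of at most $\zeta dn$ edges.
Then there are a conflict-free set $W\In H\sm F$ with $|W|\le Ln$ and disjoint sets $A,Z\In O$ with $|Z|\ge cn$, such that $A\cup Z'$ is $W$-matchable for all $Z'\In Z$ with $k\mid|Z'|$.
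\end{lemma}

\subsection{Optional blocks}

Let $\cB$ be a family of disjoint sets, which we call \emph{blocks}.
A set $S\In V(\cB)$ is \emph{$\cB$-admissible} if $k$ divides $|S\cap f|$ for every $f\in\cB$.

\begin{lemma}\label{lem:blocks}
Let $h$ be a positive multiple of $k$, and let $\xi\in(0,1)$.
Then there are $\zeta,L>0$ such that the following holds.
Fix a family $\cB$ of disjoint $h$-subsets of $[n]$ and a set $Y\In[n]\sm V(\cB)$ with $|Y|\ge2kh|\cB|$.
With probability at least $1-\eul^{-n}$, for every $\cB_0\In\cB$, every $\zeta d$-bounded system of conflicts and every $F\In H$ with $|F|\le\zeta dn$, there exist
\begin{enumerate}[label={\rm(\roman*)}]
\item a conflict-free set $W\In H\sm F$ with $|W|\le Ln$,
\item a subfamily $\cB_1\In\cB_0$ with $|\cB_0\sm\cB_1|\le\xi n$, and
\item a set $A\In Y\cup V(\cB_0\sm\cB_1)$,
\end{enumerate}
such that $A\cup S$ is $W$-matchable for every $\cB_1$-admissible set~$S$.
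\end{lemma}

\begin{proof}
Put $t:=2^{-8/\xi}$, choose $\tau>0$ such that
\begin{equation}\label{eq:tau}
2^h\cdot2h\cdot t^{-2kh}(1+k!\,\xi^{-k})\,\tau\le1/4,
\end{equation}
and let $L:=2/(\tau t^k)$ and $\zeta:=\tau/(2L+3)$.

\step{1}{States and their weights}

A \emph{state} is a tuple $(W,\cB_1,\cB_2,R)$, where $W$ is a set of $k$-subsets of $[n]$, the families $\cB_1,\cB_2\In\cB$ are disjoint, and $R\In Y$ has size $kh|\cB_1|$.
We think of $\cB_1$ as the blocks that are already optional and of $\cB_2$ as those that are still waiting.
For a given state, let $X:=(Y\sm R)\cup V(\cB_2)$ and
\[
\cF:=\{U\In X:\ U\cup R\cup S\text{ is $W$-matchable for all $\cB_1$-admissible }S\}.
\]
The \emph{weight} of the state is $w:=\sum_{U\in\cF}t^{|U|}$, so $w\le2^n$.

If $w>0$, we let $\mathbf U$ be the random member of $\cF$ with $\pr[\mathbf U=U]=t^{|U|}/w$.
For a $k$-set $e\In X$, define
\[
\varphi(e):=\pr[\,\mathbf U\cap e=\emptyset\text{ and }\mathbf U\cup e\notin\cF\,].
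\]
We call $e$ \emph{useful} if $\varphi(e)\ge\tau$, and we call the state \emph{rich} if $w>0$ and there are at least $\tau n^k$ useful sets.
None of these notions depends on~$H$.
Observe that if $e\in W$ and $e\In X$, then $U\cup e\in\cF$ for all $U\in\cF$ disjoint from~$e$.
Hence no member of $W$ is useful.

\step{2}{Two ways of changing a state}

\begin{claim}\label{cl:edge}
Adding a useful set $e$ to $W$ multiplies the weight by at least $1+\tau t^k$.
\end{claim}

Indeed, the new family contains $\cF$, and it contains $U\cup e$ for every $U\in\cF$ disjoint from~$e$.
Those sets $U\cup e$ which were not in $\cF$ before contribute $t^k\varphi(e)w$ to the new weight.

\begin{claim}\label{cl:block}
Suppose that a state is not rich, that $w\ge2^{-n}$ and that $|\cB_2|>\xi n$.
Then there are $f\in\cB_2$ and a $kh$-set $g\In Y\sm R$ such that the state $(W,\cB_1\cup\{f\},\cB_2\sm\{f\},R\cup g)$ has weight at least $w/2$.
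\end{claim}

\noindent\emph{Proof of claim.}
Say that $U\in\cF$ \emph{survives} $(f,g)$ if it is disjoint from $f\cup g$ and $U\cup g\cup f'\in\cF$ for all $f'\In f$ with $k\mid|f'|$.
Every surviving set belongs to the family of the new state.
Choose $f\in\cB_2$ uniformly at random, and let $g$ consist of a uniformly random sequence of $kh$ distinct vertices of $Y\sm R$, where $f$, $g$ and $\mathbf U$ are independent.
It suffices to show that $\mathbf U$ survives with probability at least~$1/2$.

The binary entropy of $\mathbf U$ equals $\log_2w+\ex|\mathbf U|\cdot\log_2(1/t)$ and is at most~$n$.
Since $w\ge2^{-n}$, this gives $\ex|\mathbf U|\le\xi n/4$.
We have $|Y\sm R|\ge kh|\cB|>kh\xi n$, so every vertex lies in $f\cup g$ with probability at most $1/(\xi n)$.
Therefore, $\mathbf U$ meets $f\cup g$ with probability at most~$1/4$.

Now fix $I\In[h]$ with $k\mid|I|$, and let $f_I$ consist of the $i$th smallest elements of $f$ for $i\in I$.
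Partition $g\cup f_I$ into $k$-sets $e_1,\dots,e_r$, each containing at most one vertex of $f$, by a fixed rule that refers only to positions in $f$ and~$g$.
This is possible since $r=h+|I|/k$ lies between $h$ and~$2h$.
Each $e_j$ equals any given $k$-set with probability at most $k!(\xi n)^{-k}$.
As the state is not rich, it follows that
\[
\ex[\varphi(e_j)]\le\tau+\tau n^k\cdot k!(\xi n)^{-k}=(1+k!\,\xi^{-k})\tau.
\]
Condition on $f$ and $g$, and suppose that $U\in\cF$ is disjoint from $f\cup g$ but $U\cup g\cup f_I\notin\cF$.
Then there is $j\in[r]$ such that $U':=U\cup e_1\cup\dots\cup e_{j-1}$ lies in $\cF$ and $U'\cup e_j$ does not.
For fixed $j$, the map $U\mapsto U'$ is injective, we have $U'\cap e_j=\emptyset$, and $t^{|U|}\le t^{-2kh}t^{|U'|}$.
So the probability that $\mathbf U$ fails in this way at index $j$ is at most $t^{-2kh}\varphi(e_j)$.
Averaging over $f$ and $g$ and summing over $I$ and $j$, we obtain at most $1/4$ by~\eqref{eq:tau}.
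This proves the claim.

\step{3}{Useful edges in the random hypergraph}

\begin{claim}\label{cl:hit}
With probability at least $1-\eul^{-n}$, for every rich state with $W\In H$ and $|W|\le Ln$, at least $\tau dn/2$ useful sets are edges of~$H$.
\end{claim}

\noindent\emph{Proof of claim.}
Fix a rich state.
No useful set lies in $W$, so the number of useful edges of $H$ is independent of the event $W\In H$.
Its mean is at least $\tau pn^k\ge\tau dn$.
There are at most $6^n$ choices for $(\cB_1,\cB_2,R)$, and
\[
\sum_{W:\,|W|\le Ln}p^{|W|}\le\sum_{j\le Ln}\frac{(dn)^j}{j!}\le d^{Ln}\eul^n.
\]
By~\eqref{eq:chernoff}, the claim fails with probability at most $(6\eul)^nd^{Ln}\eul^{-\tau dn/8}$.
This is at most $\eul^{-n}$ since $d\to\infty$.

\step{4}{The process}

Assume that $H$ satisfies Claim~\ref{cl:hit}, and let $\cB_0$, $F$ and the conflicts be given.
We start with the state $(\emptyset,\emptyset,\cB_0,\emptyset)$, which has weight~$1$.
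We will maintain that $W\In H\sm F$ is conflict-free, that $\cB_1\cup\cB_2=\cB_0$, and that
\[
w\ge(1+\tau t^k)^{|W|}\,2^{-|\cB_1|}.
\]
This inequality implies that $w\ge2^{-n}$.
Together with $w\le2^n$, it also implies that $|W|\le Ln$.

While $|\cB_2|>\xi n$, we proceed as follows.
If the state is not rich, we apply Claim~\ref{cl:block}.
If it is rich, then at most $(L+1)\zeta dn<\tau dn/2$ edges lie in $F$ or conflict with an edge of~$W$.
So Claim~\ref{cl:hit} provides a useful edge of neither kind, and we add it to~$W$.
By Claims~\ref{cl:edge} and~\ref{cl:block}, the conditions above are maintained.

Each move increases $|W|$ or $|\cB_1|$, so we reach a state with $|\cB_2|\le\xi n$ and $w>0$.
Pick any $U\in\cF$ and let $A:=U\cup R$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorber}}

Let $q$ be an even integer with $n/(30000k^3)\le q\le n/(20000k^3)$, and let $\xi:=10^{-7}k^{-3}$, so that $4\xi n<q/40$.
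By~\cite{Bo}, there is a cubic graph $J$ on $[q]$ in which every set of $s\le q/2$ vertices sends at least $s/10$ edges to its complement.

Inside $O$, fix disjoint sets $Y_1,Y_2$ of size $8k^2q$ and $f_1,\dots,f_q$ of size~$4k$.
Split each $f_i$ into four $k$-sets: a set $z_i$, and a set $f_i^j$ for each of the three neighbours $j$ of $i$ in~$J$.
For $ij\in E(J)$, put $f_{ij}:=f_i^j\cup f_j^i$.
With probability at least $1-2\eul^{-n}$, the conclusion of Lemma~\ref{lem:blocks} holds both for the blocks $f_i$ with $Y_1$, and for the blocks $f_{ij}$ with~$Y_2$.
Let $\zeta_1,L_1$ and $\zeta_2,L_2$ be the respective constants, and put $\zeta:=\min\{\zeta_1,\zeta_2/(L_1+1)\}$ and $L:=L_1+L_2$.

First apply Lemma~\ref{lem:blocks} to all the blocks $f_i$, with forbidden set~$F$.
We obtain $W_1$, $A_1$ and a subfamily $\{f_i:i\in I\}$ with $|I|\ge q-\xi n$.
Then apply it to the blocks $f_{ij}$ with $ij\in E(J[I])$, forbidding $F$ and all edges which conflict with an edge of~$W_1$.
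We obtain $W_2$, $A_2$ and a subfamily $\{f_{ij}:ij\in E'\}$.
The set $W:=W_1\cup W_2$ is conflict-free, avoids $F$ and has size at most~$Ln$.

The set $E'$ omits at most $4\xi n<q/40$ edges of~$J$.
If all components of the graph $([q],E')$ had at most $q/2$ vertices, then some union of components would have between $q/4$ and $q/2$ vertices, contrary to the choice of~$J$.
So $E'$ contains a tree $T$ with more than $q/2$ vertices, all of which lie in~$I$.
Define
\[
Z:=\bigcup_{i\in V(T)}z_i\qquad\text{and}\qquad A:=A_1\cup A_2\cup\bigcup_{ij\in E(T)}f_{ij}.
\]
By Lemma~\ref{lem:blocks}(iii), all the sets in these two unions are pairwise disjoint.
Moreover, $|Z|\ge cn$ for $c:=10^{-5}k^{-2}$.

Let $Z'\In Z$ with $k\mid|Z'|$.
Root $T$ arbitrarily and start with $S_i:=Z'\cap z_i$ for $i\in V(T)$.
Go through the non-root vertices of $T$, treating children before their parents.
At a vertex $i$ with parent $j$, add $a\in\{0,\dots,k-1\}$ vertices of $f_i^j$ to $S_i$ so that $k\mid|S_i|$.
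Then add $k-a$ vertices of $f_j^i$ to $S_j$, and let $S_{ij}$ be the remaining $k$ vertices of~$f_{ij}$.
At the end, $\sum_i|S_i|=|Z'|+k|E(T)|$, so the set at the root also has size divisible by~$k$.
Hence $A_1\cup\bigcup_iS_i$ is $W_1$-matchable and $A_2\cup\bigcup_{ij}S_{ij}$ is $W_2$-matchable.
These two sets partition $A\cup Z'$.\qed

\section{Proof of the main theorems}\label{sec:main}

We will deduce Theorems~\ref{thm:rainbow} and~\ref{thm:conflict} from the following lemma, in which no vertex has small degree.

\begin{lemma}\label{lem:core}
Suppose $\mu\ll1/k$ and $d\ge0.9\log n$.
With probability $1-O(1/n)$, the hypergraph $H=H^k(n,p)$ has the following property.
Let $G\In H$ be a $k$-graph on a set $V'\In[n]$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $k\mid|V'|$ and $|H\sm G|\le\mu dn$;
\item for each $v\in V'$, at least $d/200$ edges of $G$ are outer at~$v$.
\end{enumerate}
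Then $G$ has a conflict-free perfect matching for every $\mu d$-bounded system of conflicts.
\end{lemma}

After two preparatory subsections, we prove Lemma~\ref{lem:core} in Section~\ref{sec:core}.
In Section~\ref{sec:low}, we deal with the vertices of small degree and complete the proof.

\subsection{Edge distribution}

\begin{prop}\label{prop:typical}
Fix $c,\gamma>0$ and let $d\ge0.9\log n$.
With probability $1-O(1/n)$, the hypergraph $H^k(n,p)$ satisfies the following.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P:deg} All degrees are at most $10d$.
\item\label{P:sparse} Every set $S$ of size $s\le n/2$ has $e_2(S)\le s\cdot\max\{6,\,2kd\sqrt{s/n}\}$.
\item\label{P:span} Every set of at least $\gamma n$ vertices spans at least $\gamma^kdn/(3k)$ edges.
\item\label{P:between} For all disjoint $X,Z$ with $|X|\ge\gamma n$ and $|Z|\ge cn$, at least $c^{k-1}d|X|/3$ edges have one vertex in $X$ and $k-1$ vertices in~$Z$.
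\end{enumerate}
\end{prop}

\begin{proof}
We use~\eqref{eq:chernoff} throughout.
A given vertex violates~\ref{P:deg} with probability at most $\eul^{-13d}$.
For~\ref{P:sparse}, write $x:=s/n$ and let $a$ be the claimed bound.
The mean of $e_2(S)$ is at most $kdsx/2$, so $\pr[e_2(S)\ge a]\le x^{a/2}\le x^{3s}$.
There are at most $(\eul/x)^s$ sets of size $s$, and $\sum_{1\le s\le n/2}(\eul s^2/n^2)^s=O(1/n)$.
In~\ref{P:span} and~\ref{P:between}, each of at most $3^n$ choices fails with probability $\eul^{-\Omega(dn)}$.
\end{proof}

\subsection{Covering a small set}

\begin{lemma}\label{lem:cover}
Let $X$ be a set of vertices and $a>0$.
For each $v\in X$, let $E_v$ be a family of at least $a$ sets of size $k$ containing~$v$.
Suppose that for every set $S$ with $1\le|S|\le2k|X|$, there are fewer than $a|S|/(4k)$ pairs $(v,e)$ with $v\in S\cap X$, $e\in E_v$ and $|e\cap S|\ge2$.
Then $\bigcup_{v\in X}E_v$ contains a matching that covers~$X$.
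\end{lemma}

\begin{proof}
By assumption, each non-empty $S\In X$ has a vertex $v$ such that fewer than $a/2$ members of $E_v$ meet $S\sm\{v\}$.
Removing such vertices one by one, we obtain an ordering $v_1,\dots,v_s$ of $X$ in which the family
\[
\cY_i:=\{e\sm\{v_i\}:\ e\in E_{v_i}\text{ and }v_j\notin e\text{ for all }j>i\}
\]
has size at least $a/2$ for every~$i$.
Suppose that $I\In[s]$ is non-empty and that a set $S'$ of size at most $(2k-3)(|I|-1)$ meets all members of $\bigcup_{i\in I}\cY_i$.
Then $S:=S'\cup\{v_i:i\in I\}$ has size at most $2k|I|$ and gives rise to at least $a|I|/2\ge a|S|/(4k)$ pairs, a contradiction.
So Theorem~\ref{thm:SDR} yields pairwise disjoint sets $y_i\in\cY_i$.

For $i=s,s-1,\dots,1$, select $y_i\cup\{v_i\}$ unless $v_i$ lies in a set that has already been selected.
The selected sets cover~$X$.
They are disjoint because the $y_i$ are disjoint and $y_i$ contains no $v_j$ with $j>i$.
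\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}\label{sec:core}

Let $c,\zeta,L$ be given by Lemma~\ref{lem:absorber}, and put $\kappa:=c^{k-1}/80$ and $\eps:=\kappa/(4k)$.
These constants depend only on~$k$.
Choose $\gamma$ and an integer $K$ with
\[
\mu\ll1/K\ll\gamma\ll1/k.
\]
Assume that $H$ satisfies the conclusions of Lemma~\ref{lem:absorber} and Proposition~\ref{prop:typical}, and let $G$ and the conflicts be given.

\step{1}{Reserving edges}

We will find for each $v\in V'$ two sets $E_1(v),E_2(v)$, each consisting of $K$ edges of $G$ containing $v$, with the following properties.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R:free} The union $E$ of all these sets is conflict-free, and the edges in $E_1(v)$ are outer at~$v$.
\item\label{R:sparse} For every $S$ with $1\le|S|\le2k\gamma n$, there are fewer than $\eps K|S|$ pairs $(v,e)$ with $v\in S\cap V'$, $e\in E_1(v)\cup E_2(v)$ and $|e\cap S|\ge2$.
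\item\label{R:sample} For every $Z\In V'$ with $|Z|\ge cn$, all but fewer than $\gamma n$ vertices $v\in V'\sm Z$ have at least $\kappa K$ edges $e\in E_2(v)$ with $e\sm\{v\}\In Z$.
\end{enumerate}

For each $v\in V'$, make $K$ uniformly random choices among the edges of $G$ that are outer at $v$, which form $E_1(v)$.
Make $K$ further choices among all edges of $G$ containing $v$, which form $E_2(v)$.
All choices are independent, and each takes any given value with probability at most $200/d$.
For any two choices, we have the bad event that the chosen edges conflict, or that they are equal and were chosen for the same vertex.
An edge conflicts with at most $\mu d$ edges, and each of those is a possible value of at most $2kK$ choices.
So the bad events involving a given choice have total probability at most
\[
(2kK\mu d+2K)\cdot200/d\le500kK\mu=:\sigma.
\]
Let $\cG$ be the event that no bad event occurs.
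On $\cG$, all the sets have size $K$ and~\ref{R:free} holds.
Since $(1-2\sigma)^{2K}\ge1/2$, Lemma~\ref{lem:LLL} shows that conditioning on $\cG$ increases the probability of an event determined by the choices of $s$ vertices by a factor of at most~$2^s$.

Consider a set $S$ as in~\ref{R:sparse}, and write $s:=|S|$ and $x:=s/n$.
If $e_2(S)\le6s$, then there are at most $6ks<\eps Ks$ pairs.
Otherwise, $e_2(S)\le2kd\sqrt x\,s$ by~\ref{P:sparse}.
In that case, the number of choices made at vertices of $S$ that produce an edge $e$ with $|e\cap S|\ge2$ has mean at most
\[
2K\cdot k\,e_2(S)\cdot200/d\le800k^2K\sqrt x\,s.
\]
By~\eqref{eq:chernoff}, it reaches $\eps Ks$ with probability at most $(800\eul k^2\sqrt x/\eps)^{\eps Ks}\le x^{\eps Ks/4}\le x^{3s}$.
Thus, given $\cG$, property~\ref{R:sparse} fails with probability at most $\sum_{1\le s\le2k\gamma n}(2\eul s^2/n^2)^s=o(1)$.

For~\ref{R:sample}, fix disjoint $X,Z\In V'$ with $|X|=\lceil\gamma n\rceil$ and $|Z|\ge cn$.
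By~\ref{P:between} and~(i), at least $c^{k-1}d|X|/4$ edges of $G$ have one vertex in $X$ and the others in~$Z$.
By~\ref{P:deg}, the expected number of choices for the sets $E_2(v)$, $v\in X$, that produce such an edge is at least $Kc^{k-1}|X|/40=2\kappa K|X|$.
This number is below $\kappa K|X|$ with probability at most $\eul^{-\kappa K\gamma n/4}$.
Thus, given $\cG$, property~\ref{R:sample} fails with probability at most $3^n2^n\eul^{-\kappa K\gamma n/4}=o(1)$.
So the desired sets exist.

\step{2}{Setting aside the absorber}

Let $F$ consist of $H\sm G$ and all edges which conflict with an edge of~$E$.
Then $|F|\le(2K+1)\mu dn\le\zeta dn$.
Lemma~\ref{lem:absorber} yields $W\In G$ and $A,Z\In O$, where $E\cup W$ is conflict-free.
Every vertex of $A\cup Z$ lies in a $W$-matchable set, so $A\cup Z\In V'$.
Also, $k\mid|A|$ since $A$ is $W$-matchable.

Let $B$ be the set of $v\in V'\sm(A\cup Z)$ that have fewer than $\kappa K$ edges $e\in E_2(v)$ with $e\sm\{v\}\In Z$.
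By~\ref{R:sample}, $|B|<\gamma n$.
By~\ref{R:sparse}, we can apply Lemma~\ref{lem:cover} with $a=\kappa K$ to the families $E_1(v)$, $v\in B$.
This gives a matching $M_1\In E$ that covers~$B$.
Each of its edges is outer at a vertex of $B$, so $M_1$ avoids $A\cup Z$.

\step{3}{Completing the matching}

Let $M_2\In G$ be a matching which avoids $A\cup Z\cup V(M_1)$ and for which $E\cup W\cup M_2$ is conflict-free, and choose it maximal with these properties.
Let $X:=V'\sm(A\cup Z\cup V(M_1\cup M_2))$.
Every edge of $H$ inside $X$ lies in $H\sm G$ or conflicts with an edge of $E\cup W\cup M_2$.
So $X$ spans at most $(2K+L+2)\mu dn$ edges, and $|X|<\gamma n$ by~\ref{P:span}.

Since $X\cap B=\emptyset$, we can apply Lemma~\ref{lem:cover} to the families $\{e\in E_2(v):e\sm\{v\}\In Z\}$, $v\in X$.
We obtain a matching $M_3\In E$ with $X\In V(M_3)\In X\cup Z$.
The vertices of $V'$ not covered by $M_1\cup M_2\cup M_3$ form the set $A\cup Z'$, where $Z':=Z\sm V(M_3)$.
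As $k$ divides $|V'|$ and $|A|$, it divides $|Z'|$.
Hence $A\cup Z'=V(M_4)$ for a matching $M_4\In W$.
Now $M_1\cup\dots\cup M_4$ is a perfect matching of $G$ contained in the conflict-free set $E\cup W\cup M_2$.\qed

\subsection{Proof of Theorems~\ref{thm:rainbow} and~\ref{thm:conflict}}\label{sec:low}

Give the $k$-subsets of $[n]$ independent uniform labels in $[0,1]$, and generate the process by adding them in order of increasing label.
Let $H(d)$ consist of the sets with label at most $d/\binom{n-1}{k-1}$.
This is a binomial random $k$-graph with expected degree~$d$.
Put $d_0:=0.9\log n$, and put $d_j:=2^j\log n$ for those $j\ge1$ with $2^j\log n\le\binom{n-1}{k-1}$.

Write $H^-:=H(d_0)$ and $H^+:=H(d_1)$.
Call a vertex \emph{low} if at most $d_0/100$ edges of $H^-$ are outer at it.
Let $N$ consist of the low vertices and all vertices that share an edge of $H^+$ with a low vertex.

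\begin{prop}\label{prop:low}
Whp the following hold.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L:none} For all $j\ge1$ and all $v$, at least $d_j/50$ edges of $H(d_j)$ are outer at~$v$.
\item\label{L:few} There are at most $n^{1/4}$ low vertices.
\item\label{L:apart} If $u\ne u'$ are low, then every edge of $H^+$ containing $u$ is disjoint from every edge of $H^+$ containing~$u'$.
\item\label{L:nbhd} Every vertex $v$ which is not low lies in at most $13k$ edges of $H^+$ that meet $N\sm\{v\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The number of edges of $H(d_j)$ that are outer at $v$ is binomial with mean at least $0.997d_j$.
This remains true if we ignore two given $k$-sets and all $k$-sets containing another given vertex.
By~\eqref{eq:chernoff}, such a variable is at most $d_j/50$ with probability at most $\eul^{-0.89d_j}$.
A union bound gives~\ref{L:none}.
By Markov's inequality, whp at most $n^{1/4}$ vertices have at most $d_0/50$ outer edges in $H^-$, which gives~\ref{L:few}.

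For~\ref{L:apart}, the expected number of tuples $(u,u',e,e')$ with $u\ne u'$, $u\in e\in H^+$, $u'\in e'\in H^+$ and $e\cap e'\ne\emptyset$ is $O(n\log^2n)$.
Given $e,e'\in H^+$, both $u$ and $u'$ are low with probability at most $\eul^{-1.78d_0}\le n^{-1.6}$.

For~\ref{L:nbhd}, note that by~\ref{P:deg} and~\ref{P:sparse}, whp $H^+$ has maximum degree at most $20\log n$ and any two vertices lie in at most $12$ common edges.
For a vertex $v$, let $N_v$ consist of the vertices $u\ne v$ with at most $d_0/100$ outer edges in $H^--v$, together with all vertices sharing an edge of $H^+-v$ with such a~$u$.
Each such $u$ has at most $d_0/100+12\le d_0/50$ outer edges in $H^-$, so whp $|N_v|\le n^{1/3}$ for all~$v$.
The set $N_v$ is independent of the edges containing~$v$.
So the probability that $|N_v|\le n^{1/3}$ and two edges of $H^+$ containing $v$ meet $N_v$ is $O(n^{-4/3}\log^2n)$.
Hence whp, for every $v$, at most one edge of $H^+$ containing $v$ meets~$N_v$.
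If $v$ is not low, then any vertex of $N\sm(N_v\cup\{v\})$ lies in an edge containing $v$ and a low vertex, and this must be that exceptional edge.
So at most $1+12k\le13k$ edges containing $v$ meet $N\sm\{v\}$.
\end{proof}

Choose $\mu\ll\mu'\ll1/k$.
There are $O(\log n)$ values $d_j$, so whp every $H(d_j)$ satisfies \ref{P:deg}, \ref{P:sparse} and the conclusion of Lemma~\ref{lem:core} with $\mu'$ in place of~$\mu$.
Also, whp $H^-$ has an isolated vertex, by the usual second moment calculation.
We assume all this as well as~\ref{L:none}--\ref{L:nbhd}, and fix $m$ and an integer $1\le b\le\mu m/n$.

If $H_m\In H^-$, then $H_m$ has an isolated vertex and both theorems hold trivially.
Otherwise, let $j$ be maximal with $H(d_j)\In H_m$, and put $d:=d_j$.
Then $m\le12dn$.
This follows from~\ref{P:deg} for $H(d_{j+1})$, or from $m\le\binom nk$ if $d_j$ is the last value.
Hence $b\le12\mu d$.

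If $j\ge1$, then~\ref{L:none} implies~\eqref{eq:deficit}, and Lemma~\ref{lem:core} with $G=H(d)$ gives a conflict-free perfect matching for every $b$-bounded system.
So we may assume that $d=d_0$ and $H^-\In H_m\In H^+$.

Suppose first that~\eqref{eq:deficit} fails, and let $X$ be the set of vertices of degree less than $b$ in~$H_m$.
Then $X\ne\emptyset$, and at most $b(|X|-1)$ edges meet~$X$.
Colour them with $|X|-1$ colours, each used at most $b$ times, and give every other edge its own colour.
The vertices of $X$ are low, so no edge contains two of them by~\ref{L:apart}.
Thus no perfect matching is rainbow.

It remains to find the desired matching in two situations.
In the first, \eqref{eq:deficit} holds and the conflicts come from a $b$-bounded colouring.
In the second, $\delta(H_m)\ge2b$ and we are given any $b$-bounded system of conflicts.

\step{1}{Choosing edges for the low vertices}

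Let $K_0:=25k$.
For a vertex $v$ which is not low, let $F_v$ be the set of edges of $H^-$ that contain $v$ and avoid $N\sm\{v\}$.
By~\ref{L:nbhd}, $|F_v|\ge d/200$.
Each edge lies in at most $k$ of these sets, and $2bK_0\le d/(200k)$.
So by Hall's theorem, we can choose $K_0$ subsets of size $2b$ from each $F_v$ such that all chosen subsets are pairwise disjoint.
Call them \emph{parts}.
For each low vertex, let the edges of $H_m$ containing it form a further part.
By~\ref{L:apart} and the definition of $F_v$, all parts are disjoint.

There is a conflict-free set $T$ with one edge from each part.
In the second situation, this is Theorem~\ref{thm:IT}.
In the first, \eqref{eq:deficit} shows that any $s\ge1$ parts contain more than $b(s-1)$ edges, and hence at least $s$ colours, so Hall's theorem applies.

Let $M_0\In T$ consist of the edges chosen for the low vertices.
By~\ref{L:apart}, $M_0$ is a matching, and $V(M_0)\In N$.
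For every other vertex $v$, let $T_v\In T\cap F_v$ consist of the $K_0$ edges chosen for~$v$.

\step{2}{Covering the vertices that lose many edges}

For a set $X$ of vertices which are not low, put $T(X):=M_0\cup\bigcup_{v\in X}T_v$.
Say that an edge $e\in H^-$ containing $v$ is \emph{lost at $v$} if it conflicts with an edge of $T(X)$, or if $e\sm\{v\}$ meets $V(T(X))$.
Start with $X=\emptyset$.
As long as some vertex outside $X$ is not low and has at least $d/200$ edges lost at it, add this vertex to~$X$.

We claim that $|X|\le|M_0|$ throughout.
Suppose that at some point $|X|=|M_0|+1$.
Then $|T(X)|\le(K_0+1)|X|$, and the set $S:=V(T(X))$ contains $X$ and has size $O(n^{1/4})$ by~\ref{L:few}.
So $e_2(S)\le6|S|$ in $H^-$ by~\ref{P:sparse}.
The number of pairs $(v,e)$ with $v\in X$ and $e$ lost at $v$ is therefore at most
\[
kb|T(X)|+k\,e_2(S)\le(kb+6k^2)(K_0+1)|X|<d|X|/200.
\]
This contradicts the way in which $X$ was built, since lost edges stay lost when $X$ grows.

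Now let $X$ be the final set.
The families $T_v$ are disjoint, and every set $S$ of size at most $2k|X|$ has $e_2(S)\le6|S|$ in~$H^-$.
As $6<K_0/(4k)$, Lemma~\ref{lem:cover} applies with $a=K_0$ to the families $T_v$ with $v\in X\sm V(M_0)$.
It gives a matching $M_1$ that covers $X\sm V(M_0)$.
By the definition of $F_v$, this matching avoids $V(M_0)$.
Hence $M:=M_0\cup M_1\In T(X)$ is a conflict-free matching covering $X$ and all low vertices.

\step{3}{Applying Lemma~\ref{lem:core}}

Let $V':=[n]\sm V(M)$, and let $G$ consist of the edges of $H^-$ inside $V'$ that conflict with no edge of~$M$.
Then $k\mid|V'|$, and $|H^-\sm G|\le(10kd+b)|M|=o(dn)$.
Each $v\in V'$ is neither low nor in~$X$.
So more than $d/100$ edges of $H^-$ are outer at $v$, and fewer than $d/200$ of them are lost at~$v$.
The others belong to~$G$.
By Lemma~\ref{lem:core}, $G$ has a conflict-free perfect matching.
Together with $M$, it forms a conflict-free perfect matching of~$H_m$.\qed

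\section{Applications}\label{sec:apps}

The hypergraph $H^k(n,p)$ has the same distribution as $H_m$ for an independent binomial variable $m$, and whp $m=(1+o(1))dn/k$ when $d\to\infty$.
So both theorems apply to it.
We also use a standard fact about degrees, which follows from the method of moments.
If $r\ge1$ and $x$ are fixed and $d=\log n+(r-1)\log\log n+x$, then whp $H^k(n,p)$ has minimum degree at least $r-1$, and the number of vertices of degree $r-1$ is asymptotically Poisson with mean $\eul^{-x}/(r-1)!$.

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Whp the left-hand side of~\eqref{eq:deficit} equals the number of vertices of degree $b-1$, which is asymptotically Poisson with mean~$\lambda$.
Now apply Theorem~\ref{thm:rainbow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $\theta\ll\eps$.
By~\eqref{eq:chernoff}, a given vertex has degree at most $\theta d$ with probability at most $\exp(-(1-\theta\log(\eul/\theta))d)=o(1/n)$.
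So whp the minimum degree exceeds $\theta d$.
For $\mu\ll\theta,1/k$, we can apply Theorem~\ref{thm:conflict} with $b=\lfloor\mu d\rfloor$.
\end{proof}

General conflicts have a later threshold than colourings with the same bound.

\begin{cor}\label{cor:sharp}
Fix $k\ge2$ and $b\in\mathbb N$, and let $d=\log n+(2b-1)\log\log n+x_n$.
The probability that $H^k(n,p)$ has a conflict-free perfect matching for every $b$-bounded system of conflicts tends to $1$ if $x_n\to\infty$, and to $0$ if $x_n\to-\infty$.
\end{cor}

\begin{proof}
If $x_n\to\infty$, then whp the minimum degree is at least $2b$, and Theorem~\ref{thm:conflict} applies.
Suppose that $x_n\to-\infty$.
The property is increasing, so we may assume that $d\ge d_0$.
Whp there are $2b$ vertices of degree at most $2b-1$, and by~\ref{L:apart} no edge contains two of them.
Szab\'o and Tardos~\cite{SzT} constructed a graph of maximum degree $b$ with $2b$ parts of size $2b-1$ and no independent transversal.
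Identify the edges at our $2b$ vertices with subsets of these parts.
In the resulting system of conflicts, no perfect matching is conflict-free.
\end{proof}

\section{Concluding remarks}

We have shown that bounded colourings of a random hypergraph can prevent a rainbow perfect matching only through its vertices of small degree, provided that the bound is a small multiple of the average degree.
Some questions remain.

\begin{itemize}
\item Our constant $\mu$ is tiny, and we do not determine its best value.
Counting colours rules out only values of $b$ above roughly the average degree $km/n$.
Does Theorem~\ref{thm:rainbow} hold for all $b\le(1-\eps)km/n$?
Our proof reserves many more edges than a perfect matching uses, so it cannot reach this range.

\item Le\'on and Liu~\cite{LL} have recently studied the hitting time for loose Hamilton cycles in the random hypergraph process.
It would be interesting to have a version of Theorem~\ref{thm:rainbow} for these cycles.
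The obstacle is Claim~\ref{cl:edge}, which uses the fact that a matching can be extended by any edge disjoint from it.

\item The proof of Lemma~\ref{lem:blocks} works with families of exponential size.
It therefore gives no efficient algorithm, either for building the absorber or for using it.
\end{itemize}

\end{document}
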